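\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathbf{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Hodge groups and purely multiplicative reduction]
{A short proof that purely multiplicative reduction forces a
semisimple Hodge group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

We give a short proof of the theorem of Silverberg and Zarhin
\cite[Theorem 4.1]{SZ} that an abelian variety over a subfield of $\C$
has semisimple Hodge group as soon as its reduction at one discrete
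valuation is purely multiplicative (Theorem \ref{main}). No condition is
placed on the field or on the residue field. The proof has two steps.
First, the trace of an endomorphism on the tangent space is congruent,
modulo every power of a uniformizer, to its trace on the characters of
the special fiber, and so is an integer (Lemma \ref{trace}). Second, when
these traces are real, some antilinear automorphism of the tangent space
commutes with all endomorphisms. This exhibits the generators of the Hodge
group as commutators in the centralizer of the endomorphisms, and
semisimplicity follows at once (Theorem \ref{criterion}).

The theorem answers a question of Drinfeld and extends a result of Mustafin
\cite{Mustafin} on degenerating families; see the introduction to
\cite{SZ}. The only earlier proof we know is the one in \cite{SZ}, and we
keep its plan of passing through the tangent space. There the tangent
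space is computed from the Mumford--Raynaud uniformization, Gerritzen's
theorem on lifting endomorphisms, and an embedding by theta functions.
Semisimplicity is then obtained by passing to simple factors, separating
totally real centers from CM centers, constructing a Hermitian form, and
applying a lemma of Moonen and Zarhin on Weil type. None of these is needed
here. Besides elementary algebra, we use only the textbook properties of
Hodge groups and N\'eron models listed in \S\ref{prelim}.

Lemma \ref{lift} is a special case of Grothendieck's infinitesimal rigidity
of tori \cite[IX, \S3 and X, \S2]{SGA3}, which is also the starting point of
the uniformization theory. We prove it in full, by writing out the usual
cocycle argument for Laurent polynomials. Theorem \ref{criterion} restates
one direction of \cite[Theorem 3.1]{SZ}, and the link between the tangent
space and the center of the Hodge group is studied further in \cite{MZ} and
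\cite{XZ}. The action of endomorphisms on the torus in the special fiber is
used in \cite{Oreshkina} to treat simple abelian varieties of odd toric
rank. Our contribution is to observe that rigidity alone can replace
uniformization, and to give the commutator argument of \S\ref{crit}, which
we have not found in the literature.

\section{Notation, standard facts, and lemmas}
\label{prelim}

Suppose $A$ is a complex abelian variety. Put $V = H_1(A,\Q)$ and
$E = \End(A) \otimes \Q$; a subscript $\R$ or $\C$ denotes extension of
scalars. The algebra $E$ is semisimple, by Poincar\'e's reducibility theorem.
We identify $V_\R$, as an $E$-module, with the tangent space $\Lie(A)$. For
$z \in \C^\times$, let $h(z) \in \GL(V_\R)$ be multiplication by $z$ on
$\Lie(A)$.

\begin{defn}
The \emph{Hodge group} $H$ of $A$ is the intersection of the algebraic
$\Q$-subgroups of $\GL(V)$ whose real points include all $h(z)$ with
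$|z| = 1$. For an abelian variety over a subfield of $\C$, it is the Hodge
group of the base change to $\C$.
\end{defn}

We use two facts about $H$ (see \cite[\S17.3]{BL}).

\begin{enumerate}
\item[(H1)] $H$ is connected and reductive. Hence it is semisimple if the
center of $H(\C)$ is finite.
\item[(H2)] $\End_H(V) = E$. Hence the centralizer of $H(\C)$ in
$\End(V_\C)$ is $E_\C$.
\end{enumerate}

Suppose next that $R$ is a discrete valuation ring, with uniformizer $\pi$,
residue field $k$, and fraction field $F$. If $A$ is an abelian variety over
$F$, the identity component $G$ of its N\'eron model is a smooth group scheme
over $R$ with generic fiber $A$. The reduction of $A$ is \emph{purely
multiplicative} if the special fiber of $G$ is a torus. We use two facts
about $G$ (see \cite[\S1.2 and \S7.4, Corollary 4]{BLR}).

\begin{enumerate}
\item[(N1)] Every endomorphism of $A$ over $F$ extends to an endomorphism
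of $G$.
\item[(N2)] If the special fiber of $G$ is semi-abelian (for example, a
torus), then the formation of $G$ commutes with extensions $R \subseteq R'$
of discrete valuation rings.
\end{enumerate}

In the next two lemmas, $G$ is any smooth group scheme over $R$ whose special
fiber is a split torus $T = \G_m^d$, and $G_n = G \otimes_R R/\pi^n R$ for
$n \ge 1$. Thus $G_1 = T$. A \emph{character} of $G_n$ is a homomorphism to
$\G_m$ over $R/\pi^n R$.

\begin{lem}
\label{lift}
For every $n$, each character of $T$ extends uniquely to a character of
$G_n$.
\end{lem}

\begin{proof}
It is enough to show that a character $\chi$ of $G_n$ extends uniquely to
$G_{n+1}$. The scheme $G_{n+1}$ is affine, being a nilpotent thickening of
$T$. So $\chi$ lifts to a function $u$ on $G_{n+1}$, which is necessarily a
unit. By flatness, for each $r \ge 1$, multiplication by $\pi^n$ identifies
the functions on $T^r$ with the square-zero ideal of functions on
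$G_{n+1}^r$ that vanish on $G_n^r$. Therefore
$$
\frac{u(x)u(y)}{u(xy)} = 1 + \pi^n c(x,y)
$$
for a unique function $c$ on $T^2$, that is, a Laurent polynomial over $k$ in
$x = (x_1,\dots,x_d)$ and $y = (y_1,\dots,y_d)$. Computing
$u(x)u(y)u(z)/u(xyz)$ in two ways gives
\begin{equation}
\label{cocycle}
c(x,y) + c(xy,z) = c(y,z) + c(x,yz).
\end{equation}
The lifts of $\chi$ are the functions $u \cdot (1 - \pi^n b)$, with $b$ a
Laurent polynomial on $T$. Such a lift is a character if and only if
\begin{equation}
\label{coboundary}
c(x,y) = b(x) + b(y) - b(xy).
\end{equation}
Let $c_0(x)$ be the constant term of $c(x,y)$ with respect to $y$. Taking
constant terms with respect to $y$ in \eqref{coboundary} forces $b = c_0$.
Taking constant terms with respect to $z$ in \eqref{cocycle} gives
$c(x,y) + c_0(xy) = c_0(y) + c_0(x)$, so $b = c_0$ does satisfy
\eqref{coboundary}.
\end{proof}

\begin{lem}
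\label{trace}
If $f$ is an endomorphism of $G$, then the trace of its differential $df$ on
the free $R$-module $\Lie(G)$ lies in the image of $\Z$ in $R$.
\end{lem}

\begin{proof}
On $T$ we have $x_i \circ f = \prod_j x_j^{m_{ij}}$ for some integers
$m_{ij}$. Fix $n$, and let $\chi_i$ be the character of $G_n$ that extends
$x_i$. The uniqueness in Lemma \ref{lift} gives
$\chi_i \circ f = \prod_j \chi_j^{m_{ij}}$. Differentiating at the origin, we
obtain
$$
d\chi_i \circ df = \sum_j m_{ij}\, d\chi_j
$$
as linear forms on $\Lie(G_n) = \Lie(G)/\pi^n\Lie(G)$. The forms $d\chi_i$
are a basis of the dual module, because they are a basis modulo $\pi$. Hence
$\tr(df) \equiv \sum_i m_{ii} \pmod{\pi^n}$. This holds for all $n$, so
$\tr(df) = \sum_i m_{ii}$.
\end{proof}

\section{A semisimplicity criterion for the group $H$}
\label{crit}

\begin{thm}
\label{criterion}
Suppose $A$ is a complex abelian variety, and every endomorphism of $A$ has
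real trace on the complex vector space $\Lie(A)$. Then $H$ is semisimple.
\end{thm}

\begin{proof}
Let $C$ be the centralizer of $E$ in $\GL(V)$, and let $D$ be the derived
group of $C$. Both are algebraic groups over $\Q$. If $r_1,\dots,r_s$ are the
multiplicities of the simple $E_\C$-modules that occur in $V_\C$, then
$C(\C) \cong \prod_i \GL_{r_i}(\C)$ by Schur's lemma. So
$D(\C) \cong \prod_i \SL_{r_i}(\C)$ has finite center.

By hypothesis, each element of $E$ has the same trace on $\Lie(A)$ as on the
complex conjugate vector space. Since $E_\C$ is semisimple, these two spaces
are isomorphic $E_\C$-modules. In other words, there is an antilinear
bijection $w$ of $\Lie(A) = V_\R$ that commutes with $E$. For $|z| = 1$, both
$w$ and $h(z)$ lie in $C(\R)$, and $w\,h(z)^{-1}w^{-1} = h(z)$ by
antilinearity. Therefore
$$
h(z^2) = h(z)\,w\,h(z)^{-1}\,w^{-1} \in D(\R).
$$
Every point of the unit circle is the square of such a $z$, so
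$H \subseteq D$.

By (H2), a central element of $H(\C)$ lies in $E_\C$. It therefore commutes
with $C(\C)$, and so belongs to the finite center of $D(\C)$. By (H1), $H$ is
semisimple.
\end{proof}

\section{The case of purely multiplicative reduction}

\begin{thm}[Silverberg--Zarhin]
\label{main}
Suppose $F \subseteq \C$ is a field with a discrete valuation $v$, and $A$ is
an abelian variety over $F$ whose reduction at $v$ is purely multiplicative.
Then $A$ has semisimple Hodge group.
\end{thm}

\begin{proof}
Replacing $F$ by a finite extension inside $\C$, and $v$ by an extension to
that field, does not change $H$, and it preserves the hypothesis by (N2). We
may therefore assume that all endomorphisms of $A_\C$ are defined over $F$.
We may also assume that the torus in the special fiber is split: it splits
over a finite separable extension of the residue field, and we can adjoin to
$F$ a root of a monic lift of a polynomial defining that extension.

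Let $R$ be the valuation ring of $v$, and let $G$ be the identity component
of the N\'eron model of $A$. By (N1) and Lemma \ref{trace}, every
endomorphism of $A_\C$ has integer trace on
$\Lie(A_\C) = \Lie(G) \otimes_R \C$. Now apply Theorem \ref{criterion}.
\end{proof}

\begin{rem}
Silverberg and Zarhin point out a variant in which $v$ is any valuation of
rank one and $A$ is assumed to have a non-archimedean uniformization
$\G_m^d/\Gamma$. Theorem \ref{criterion} gives this variant too. As in
\cite[\S4]{SZ}, after a finite extension of $F$, Gerritzen's theorem lifts
each endomorphism of $A$ to an algebraic endomorphism of $\G_m^d$. The
covering map is a local isomorphism, so the trace on $\Lie(A)$ is again the
trace of an integer matrix.
\end{rem}

\end{document}
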